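\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}

\title{How much of a broken sample can be repaired?\\ Matchmaking for every joint distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matchmaking problem of DeGroot, Feder and Goel asks how many pairs can be restored, in expectation, after the pairing of an i.i.d.\ bivariate sample is lost. We determine this number up to universal constant factors, for every joint distribution and all sample sizes. It is given by a linear program that involves a single pair. If the estimator need not be one-to-one, then matching each record separately by maximum likelihood is optimal up to a universal factor.

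Both results follow from an inequality for the posterior. With $n$ pairs and pairwise likelihood ratio $L$, the expected number of true pairs whose posterior probability exceeds $KL/n$ is at most $K^{-1/2+o(1)}$ times a truncated $\chi^2$-information. No spectral gap, density or moment condition is needed, and the exponent $1/2$ is optimal. Under a mild condition on the maximal correlation, we also locate the threshold for identifying even one pair. For Gaussian databases of dimension $d\gg\log n$ and correlation $\rho$, this threshold is $\rho^2d=(6-4\sqrt2)\log n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Two files describe the same individuals, but the links between their records are missing. DeGroot, Feder and Goel \cite{DFG} modelled this by a broken random sample and asked how the records should be paired so as to maximize the expected number of correct matches. The same question is basic to record linkage \cite{FS}. In de-anonymization \cite{NS,Carey}, the answer is the number of people an attacker can expect to re-identify.

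\begin{definition}[Matchmaking]\label{def}
Let $P$ be a known distribution on a product $\cX\times\cY$ of standard Borel spaces, with marginals $P_X,P_Y$. Let $m\le n$, and let $\pi:[m]\to[n]$ be a uniform injection. Given $\pi$, the pairs $(X_{\pi(j)},Y_j)$ have law $P$, the remaining $X_i$ have law $P_X$, and all of these are independent. We observe $\mathbf X=(X_i)_{i\le n}$ and $\mathbf Y=(Y_j)_{j\le m}$. Define
\[
M=\sup_{\hat\pi\text{ injective}}\E\,\#\{j:\hat\pi(j)=\pi(j)\},
\]
where $\hat\pi:[m]\to[n]$ is an estimator based on $(\mathbf X,\mathbf Y)$. Let $\overline M$ be the same supremum without the injectivity requirement.
\end{definition}

\begin{example}[Gaussian model]\label{ex}
The vectors $X,Y\in\mathbb R^d$ are standard normal, and the pairs of coordinates are independent bivariate normals with correlation $\rho\in[0,1)$.
\end{example}

Much is known at the two ends of the range of signal strengths. At the weak end, Bai and Hsing \cite{BH} and Jiao, Wu and Xu \cite{JWX} characterized, for fixed $P$, when any dependence between the files can be detected. At the strong end, there are sharp thresholds in specific models for restoring all or almost all pairs. In the wide regime between them, some records can be matched and most cannot. To our knowledge, the order of $M$ in this regime has not been determined, even for the Gaussian model.

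The difficulty is the converse. The posterior probability of a link is a ratio of permanents, so the optimal estimator reasons by elimination: one good guess removes candidates for other records, and such deductions can cascade. The second moment method used for detection does not control these cascades, because the second moment of the likelihood ratio diverges once detection is possible.

This paper shows that elimination never gains more than a constant factor.
\begin{itemize}
\item For every $P$ and $n$, few true pairs have a posterior probability much larger than their pairwise score (Theorem~\ref{thm:post}).
\item Consequently $M$ and $\overline M$ are determined up to universal constants, for every $P$ and all $m\le n$. They are attained, up to those constants, by rules that inspect each candidate pair once (Theorem~\ref{thm:match}).
\item If the maximal correlation is bounded away from one, then, up to polylogarithmic factors, a pair can be identified reliably exactly when some true pair has likelihood ratio above $n$ (Theorem~\ref{thm:one}).
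\end{itemize}
Table~\ref{tab} shows the resulting picture for high-dimensional Gaussian databases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}\hline
\textbf{Task} & \textbf{Threshold for $\rho^2d$} & \textbf{Source}\\\hline
Detect dependence & $\omega(1)$ & \cite{JWX}\\
Identify one pair with high probability & $(6-4\sqrt2)\log n$ & Corollary~\ref{cor}\\
Match $n^{2\sqrt\beta-\beta}$ pairs on average, $0<\beta<1$ & $2\beta\log n$ & Corollary~\ref{cor}\\
Match almost all pairs & $2\log n$ & \cite{DCK23,WWXY}\\
Match all pairs & $4\log n$ & \cite{DCK19}\\\hline
\end{tabular}
\caption{The Gaussian model with $m=n$ and $d\gg\log n$.}\label{tab}
\end{table}

\subsection{Notation}
Let $P_0=P_X\otimes P_Y$. We write $\E_P$ and $\E_0$ for expectations over one pair drawn from $P$ and from $P_0$. The likelihood ratio is $L=dP/dP_0$, with $L=\infty$ on a $P_0$-null set carrying the singular part of $P$. We use the convention $\infty/\infty=1$ and put $L_{ij}=L(X_i,Y_j)$. The maximal correlation $\rho(X;Y)$ is the norm of the conditional expectation operator on mean-zero square integrable functions. Logarithms are natural, $z_+=\max(z,0)$ and $\log_+z=(\log z)_+$. The letters $C,c$ denote positive constants that may change from line to line and never depend on $P,m,n$.

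\subsection{Organization}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:main} states the results. Sections~\ref{sec:imp} and~\ref{sec:pos} prove their negative and positive parts. Section~\ref{sec:disc} lists open problems. The appendices contain three auxiliary lemmas and the Gaussian computations.

\section{Related work}\label{sec:related}

\subsection{Matchmaking and recovery}
The classical literature \cite{DFG,Goel,GR} concentrates on a fixed distribution, mostly with scalar observations and monotone dependence, and on the performance of pairing by ranks. Thresholds for exact and almost exact recovery are known for finite alphabets \cite{CMK} and for Gaussian features \cite{DCK19,DCK23,KNW,WWXY}.

Dai, Cullina and Kiyavash \cite{DCK23} compare the global maximum likelihood estimator with its record-by-record relaxation in the Gaussian model. The two have the same threshold for almost exact recovery, and their bounds for exact recovery differ. Their results concern the number of errors above the recovery threshold. Ours concern the number of successes, and are most informative below it. Planted matchings with independent edge weights are treated in \cite{MMX,DWXY}. Fan, Wee and Yang \cite{FWY} study local approximations of the posterior in a geometric model.

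\subsection{Detection}
For fixed $P$ and $m=n$, consistent detection is impossible exactly when $I_{\chi^2}(X;Y)=\E_PL-1$ is finite and $\rho(X;Y)<1$. One direction is due to Bai and Hsing \cite{BH}, and the other to Jiao, Wu and Xu \cite{JWX}, whose formulation with $m\le n$ we use. A truncated version of the same information measure governs our bounds.

\subsection{Joint versus separate decisions}
Carey et al.\ \cite{Carey} compare an attacker who sees the record of one random user with an attacker who sees all records, for a fixed list of user distributions. They give an example with accuracies $3/4$ and $7/8$. They bound the second attacker's number of successes by the expected number of distinct observed values. Theorem~\ref{thm:match} shows that, for i.i.d.\ users, the ratio of the two accuracies is universally bounded.

A parallel comparison, between separable and permutation-invariant oracles, is classical in compound decision theory \cite{HR,GRi}. Han and Niles-Weed \cite{HNW} and Liang and Han \cite{LH} obtain additive regret bounds for it from permanent estimates. Their bounds involve the $\chi^2$-capacity together with diameters that measure how far the model is from containing mutually singular laws. Theorem~\ref{thm:post} has no term of the second kind.

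\subsection{Techniques}
Several ingredients have well-known precedents. We use the monomer-dimer recursion of Heilmann and Lieb \cite{HL}. Moving an unmatched vertex along an alternating path is the basic step of Broder's chain \cite{Broder}, and Peres and Sly \cite{PS} hide an inserted point by shifting along paths. Adding an auxiliary field and later removing it is standard in statistical physics \cite{AB}. The averaging over subsamples in Lemma~\ref{lem:amp} follows the idea behind Stam's inequality \cite{Stam}. The rounding in Section~\ref{sec:pos} is the usual alteration method. Barman and Fawzi \cite{BF} round a related linear program for channel coding.

\section{Main results}\label{sec:main}

For $t>0$ define the truncated $\chi^2$-information
\[
V_t=t\,\E_P\Big[\frac{L}{L+t}\Big].
\]
It satisfies $V_t\le t$, and it increases to $1+I_{\chi^2}(X;Y)$ as $t\to\infty$. Define also
\begin{equation}\label{eq:U}
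U=\sup\Big\{m\,\E_Ph:\ 0\le h\le1,\quad \int h(x,y)P_X(dx)\le\frac1n,\quad \int h(x,y)P_Y(dy)\le\frac1m\Big\},
\end{equation}
where the constraints hold for almost every $y$ and $x$, respectively. This is a transport problem with a capacity constraint, of the type studied in \cite{KM}. Finally, let $N$ be the expected number of correct matches of the \emph{record-by-record rule} $\hat\pi(j)\in\arg\max_iL_{ij}$.

\subsection{A bound on the posterior}
Let $p_{ij}=\Pr(\pi(j)=i\mid\mathbf X,\mathbf Y)$. Given $X_i$ and $Y_j$ alone, the odds that they are linked equal $L_{ij}/(n-1)$. The first theorem limits how much the other records can add to this.

\begin{theorem}\label{thm:post}
For every $0<a<1/2$ and $K_0>1$ there is a constant $C=C(a,K_0)$ such that, for all $P$, all $m=n$ and all $K\ge K_0$,
\begin{equation}\label{eq:main}
\E\,\#\Big\{j:\ p_{\pi(j)j}>\frac{K}{n}L_{\pi(j)j}\Big\}\le CK^{-a}V_n .
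\end{equation}
\end{theorem}

\begin{remark}
The inequality fails for every $a>1/2$. Let $X$ be uniform on $[0,1]$. With probability $1-\mu$ put $Y=X$, and otherwise let $Y$ be an independent uniform variable. The pairs of the second kind have $L=\mu$. As $n\to\infty$ there are $(1+o(1))\mu n$ of them, and each has posterior probability $(1+o(1))/(\mu n)$. For $K=1/(2\mu^2)$, the left side of \eqref{eq:main} is therefore $(1+o(1))n/\sqrt{2K}$, while $V_n\le n$.
\end{remark}

\subsection{Optimal matchmaking}

\begin{theorem}\label{thm:match}
There is a universal constant $C$ such that, for all $P$ and all $m\le n$,
\[
\tfrac18U\le M\le CU\qquad\text{and}\qquad N\le\overline M\le CN .
\]
If $m=n$, then moreover, for every $\epsilon>0$,
\[
\overline M\le(1+\epsilon)N+C_\epsilon V_n\qquad\text{and}\qquad V_n\le\E\sum_{i,j}p_{ij}^2\le CV_n ,
\]
where $C_\epsilon$ depends only on $\epsilon$.
\end{theorem}

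Thus the record-by-record rule is asymptotically optimal, including the constant, whenever $V_n=o(N)$. The quantity $\E\sum p_{ij}^2$ is the expected number of correct matches in a draw from the posterior. For fixed $P$ it stays bounded exactly when $I_{\chi^2}(X;Y)<\infty$, which gives the square integrability condition of Bai and Hsing a meaning in terms of recovery.

\begin{remark}
The ratio $\overline M/N$ need not tend to one. Let $X$ be uniform on $[0,1]$, divided into $n$ equal cells. With probability $1/2$ put $Y=X$, and otherwise let $Y$ be uniform in the cell of $X$. Then $N/n\to1-1/(2e)\approx0.82$. Removing the exact matches first raises the fraction to $3/2-e^{-1/2}\approx0.89$.
\end{remark}

\subsection{Identifying a single pair}
An estimator may make many correct matches without knowing which ones they are. We say that \emph{identification is possible} if some rule outputs one pair $(i,j)$ with $\Pr(\pi(j)=i)\to1$. In the next theorem $m=n\to\infty$, and $P$ may depend on $n$.

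\begin{theorem}\label{thm:one}
\begin{enumerate}
\item[(a)] Suppose $\rho(X;Y)<1$, and put $T=\log n/(1-\rho(X;Y))$. If
\[
n\,P(L>n/T^{12})\le T^{-12},
\]
then the left side of \eqref{eq:main} tends to zero for every fixed $K>1$, and $\max_{i,j}p_{ij}\to0$ in probability. Hence every rule that outputs one pair is wrong with probability $1-o(1)$.
\item[(b)] If $nP(L>\kappa_nn)\to\infty$ for some $\kappa_n\to\infty$, then identification is possible.
\end{enumerate}
\end{theorem}

\subsection{Gaussian model}

\begin{corollary}\label{cor}
Consider Example~\ref{ex} with $m=n$.
\begin{itemize}
\item Fixed $d$. Put $s=\sqrt{1-\rho^2}$ and assume $ns^d\ge2$. Then, with constants depending only on $d$,
\[
M\asymp\min\big\{s^{-2d},\ s^{-d}\log^{d/2}(ns^d)\big\}.
\]
\item Growing $d$. Assume $d/\log n\to\infty$ and $\rho^2d=(2\beta+o(1))\log n$, where $0<\beta<1$. Then $M$ and $\overline M$ both equal $n^{2\sqrt\beta-\beta+o(1)}$, and $\overline M=(1+o(1))N$. Identification is possible if $\beta>3-2\sqrt2$. If $\beta<3-2\sqrt2$, then $\max_{i,j}p_{ij}\to0$ in probability.
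\end{itemize}
\end{corollary}

\section{Proof of impossibility results}\label{sec:imp}

A true pair has an unusually large posterior probability when the rest of the sample cannot absorb its two records separately. We first show that absorption is cheap once a small number of unmatched records, of order $V_n$, is added to the data. We then compute the change in an entropy functional around a rectangle in parameter space. This transfers the estimate back to the model without unmatched records. Finally, splitting the sample turns the entropy estimate into a probability bound.

By Lemma~\ref{lem:finite}, in proving Theorems~\ref{thm:post} and~\ref{thm:one}(a) we may assume that $\cX,\cY$ are finite and that $P_X,P_Y$ are positive. We assume this throughout the section, except in Section~\ref{sec:upper}.

\subsection{Configurations}
A \emph{configuration} $\omega$ is a finite multiset of points of the disjoint union of $\cX$ and $\cY$. Sums over $z\in\omega$ count multiplicity. Addition of multisets defines a convolution $*$ of measures on configurations, whose unit is the point mass $\delta_0$ at the empty configuration.

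For finite measures put $D(\mu\|\nu)=\sum_\omega\mu(\omega)\log(\mu(\omega)/\nu(\omega))$. This quantity decreases in $\nu$. The log-sum inequality gives
\begin{align}
D\Big(\sum_i\mu_i\Big\|\sum_i\nu_i\Big)&\le\sum_iD(\mu_i\|\nu_i),\label{eq:D1}\\
D(\mu*\eta\|\nu*\eta)&\le D(\mu\|\nu)&&\text{if $\eta$ is a probability measure},\label{eq:D2}\\
D(\mu_1*\mu_2\|\nu_1*\nu_2)&\le D(\mu_1\|\nu_1)+D(\mu_2\|\nu_2)&&\text{if $\mu_1,\mu_2$ are probability measures}.\label{eq:D3}
\end{align}

Let $\PP_t$ be the law of the configuration formed by a Poisson$(t)$ number of independent $P$-pairs. Let $\nu_{xy}$ be the law of $\{X',Y'\}$, where $X'\sim P_{X|Y=y}$ and $Y'\sim P_{Y|X=x}$ are independent. The central quantity is
\[
\gamma_t(x,y)=D\Big(\PP_t\,\Big\|\,\PP_t*\Big(\frac{2L(x,y)}t\delta_0+\nu_{xy}\Big)\Big).
\]

\begin{lemma}\label{lem:key}
For all $t>0$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:key1}
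\E_P(\gamma_t)_+\le C\big(\epsilon+\epsilon^{-3}V_t/t\big).
\end{equation}
For $0<a<1/2$ and $h\ge h_0>0$,
\begin{equation}\label{eq:key2}
t\,P(\gamma_t>h)\le C(a,h_0)\,e^{-ah}\,V_t.
\end{equation}
\end{lemma}

To prove this we need a larger family of models. Fix $t$, put $\lambda=t/2$, and let $dx$ and $dy$ denote the measures $\lambda P_X$ and $\lambda P_Y$. For a function $\psi\ge0$ on $\cX$ or $\cY$, write $[\psi]=\int\psi(z)\delta_z\,dz$.

For nonnegative functions $\theta=(v,f,g)$, take independent Poisson processes of pairs, $X$-singletons and $Y$-singletons, with intensities $v(x,y)\,dx\,dy$, $f(x)\,dx$ and $g(y)\,dy$. Let $\PP_\theta$ be the law of the resulting configuration, and let $|\theta|$ be the total intensity. Then
\[
\PP_\theta(\omega)=e^{-|\theta|}Z_\theta(\omega)\,\fm(\omega),\qquad \fm(\omega)=\prod_z\frac{(dz)^{\omega_z}}{\omega_z!}.
\]
Here $\omega_z$ is the multiplicity of $z$, and $Z_\theta(\omega)$ is a sum over all partial matchings between the $X$-points and the $Y$-points of $\omega$. Each matched pair contributes a factor $v$, and each unmatched point a factor $f$ or $g$.

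If $\mu=F\fm$, then
\begin{equation}\label{eq:conv}
(\mu*[\psi])(\omega)=\fm(\omega)\sum_{z\in\omega}\psi(z)F(\omega-z).
\end{equation}
Define
\[
\phi_x^\theta=f(x)\delta_0+[v(x,\cdot)],\qquad
\phi_y^\theta=g(y)\delta_0+[v(\cdot,y)],\qquad
\phi_{x+y}^\theta=v(x,y)\delta_0+\phi_x^\theta*\phi_y^\theta .
\]
Expanding $Z_\theta$ according to the partners of the added points, and using \eqref{eq:conv}, we get
\begin{equation}\label{eq:insert}
(\PP_\theta*\phi_e^\theta)(\omega)=e^{-|\theta|}Z_\theta(\omega+e)\,\fm(\omega)\qquad\text{for }e\in\{x,\ y,\ x+y\}.
\end{equation}

Put $\Phi(\theta)=D(\PP_\theta\|\fm)$ and $J_e^\theta=D(\PP_\theta\|\PP_\theta*\phi_e^\theta)$. By Lemma~\ref{lem:deriv}, along a segment with nonnegative velocity $(\dot v,\dot f,\dot g)$,
\begin{equation}\label{eq:deriv}
\dot\Phi=-\iint\dot v\,J^\theta_{x+y}\,dx\,dy-\int\dot f\,J^\theta_x\,dx-\int\dot g\,J^\theta_y\,dy .
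\end{equation}

\subsection{Inserting a record when singletons are present}
The kernel $\bar w=L/\lambda$ integrates to one in each variable. Truncate it by putting $w=\bar w\one\{\bar w\le1\}$. Let $c(y)=\int w(x,y)\,dx$ and
\[
\sigma(x)=1-\int w(x,y)\,(1-w(x,y))\,c(y)\,dy .
\]
Define $\sigma(y)$ symmetrically. Then $0<\sigma\le1$, and
\begin{equation}\label{eq:sigma}
\int w(x,y)^2dy\le\sigma(x),\qquad\int w(x,y)^2dx\le\sigma(y).
\end{equation}
With $W=4V_t$ we also have
\[
\int\sigma(x)\,dx=\int(1-c^2)\,dy+\iint w^2c\le2\iint\bar w\min(1,\bar w)\le W,
\]
and likewise $\int\sigma(y)\,dy\le W$.

Fix $\tau>0$. Put $f=\tau\sigma$ on $\cX$, and define
\[
\QQ_s=\PP_{(sw,f,0)},\qquad\phi_x=f(x)\delta_0+[w(x,\cdot)],\qquad H_s(x)=D(\QQ_s\|\QQ_s*\phi_x).
\]
Note that $H_s(x)\le\log(1/f(x))$.

\begin{lemma}\label{lem:local}
Let $A\ge32$, and let $0\le b\le1$ satisfy $\int b\,dx\le B$. Then
\[
\int b\,H_{1/2}\,dx\le B\log\Big(1+\frac{A^2}\tau\Big)+C(1+\sqrt\tau)\,\Sigma_A(B),
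\]
where $C$ is universal and $\Sigma_A(B)=\sum_{k\ge0}\min\{B,(8/A)^{k/2}\sqrt{BW}\}$.
\end{lemma}

\begin{proof}
Informally, $x$ takes the partner $y$ of some record $x'$. Then $x'$ either becomes a singleton or looks for a new partner in the same way. We arrange that the second alternative is a contraction in $L^2$.

\emph{Step 1: choosing a partner.} Let $1/4\le s'<s\le1/2$ and $\alpha=s-s'$. Let $\Pi$ be a Poisson process of pairs with intensity $\alpha w$, and let $\bar\Pi$ be its configuration. Then $\QQ_s=\E[\delta_{\bar\Pi}]*\QQ_{s'}$. Fix $x$ and put
\[
\zeta=\frac{\sigma(x)}\alpha,\qquad R=\zeta+\frac1\alpha\sum_{(x',y)\in\Pi}w(x,y),\qquad\kappa_y=\frac1{R+w(x,y)/\alpha}.
\]
The variable $R-\zeta$ has mean $\int wc\,dy$ and variance $\alpha^{-1}\int w^2c\,dy$. So Lemma~\ref{lem:inv} gives $\E[1/R]\le1$.

Insert the identity $1=\zeta/R+\sum_{(x',y)\in\Pi}w(x,y)/(\alpha R)$ into $\E[\delta_{\bar\Pi}]$ and apply the Mecke formula \eqref{eq:mecke}. Writing $\psi_y=w(\cdot,y)$, we obtain the first of the two decompositions
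\begin{align*}
\QQ_s&=\E\Big[\frac\zeta R\delta_{\bar\Pi}\Big]*\QQ_{s'}+\int w(x,y)\,\E[\kappa_y\delta_{\bar\Pi+y}]*\QQ_{s'}*[\psi_y]\,dy,\\
\QQ_s*\phi_x&=\E[f(x)\delta_{\bar\Pi}]*\QQ_{s'}+\int w(x,y)\,\E[\delta_{\bar\Pi+y}]*\QQ_{s'}\,dy .
\end{align*}
The second is the definition of $\phi_x$.

Apply \eqref{eq:D1} to corresponding terms, for each value of $\Pi$ and $y$. By the Mecke formula again, the terms containing $\log(1/R)$ and $\log\kappa_y$ add up to
\[
\E\Big[\frac\zeta R\log\frac1R\Big]+\int w(x,y)c(y)\,\E[\kappa_y\log\kappa_y]\,dy=\E\log\frac1R\le0 .
\]
Since $\zeta/f(x)=1/(\alpha\tau)$, what remains is
\begin{equation}\label{eq:step1}
H_s(x)\le p(x)\log\frac1{\alpha\tau}+\int\tilde w(x,y)\,D(\QQ_{s'}*[\psi_y]\|\QQ_{s'})\,dy,
\end{equation}
where $p(x)=\E[\zeta/R]$ and $\tilde w(x,y)=w(x,y)\,\E\kappa_y$. These satisfy
\begin{equation}\label{eq:mass}
\tilde w\le w,\qquad p(x)\le\min\Big(1,\frac{\sigma(x)}\alpha\Big),\qquad p(x)+\int\tilde w(x,y)c(y)\,dy=1 .
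\end{equation}

\emph{Step 2: a stopping rule.} Call $(x',y)$ \emph{light} if $w(x',y)\le A\sigma(x')$. Let $w_1$ be the restriction of $w$ to those light pairs $(x',y)$ for which
\[
\int w(x'',y)\one\{(x'',y)\text{ is light}\}\,dx''\ge1/A .
\]
Put $w_2=w-w_1$ and $c_i(y)=\int w_i(x',y)\,dx'$.

By \eqref{eq:sigma}, the part of $w_2$ on pairs that are not light has $dy$-integrals at most $1/A$. Its part on light pairs has $dx'$-integrals at most $1/A$. All other row and column integrals are at most one. Schur's test therefore bounds the $L^2$ operator norms:
\begin{equation}\label{eq:schur}
\|w\|\le1,\qquad\|w_2\|\le2/\sqrt A .
\end{equation}

\emph{Step 3: the displaced record.} Fix $y$, and abbreviate $\QQ=\QQ_{s'}$ and $\psi_i=w_i(\cdot,y)$. Since $c_1+c_2\le1$, \eqref{eq:D1} gives
\[
D(\QQ*[\psi_y]\|\QQ)\le D(\QQ*[\psi_1]\|c_1\QQ)+D(\QQ*[\psi_2]\|c_2\QQ),
\]
where a term with $c_i=0$ is zero.

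For the first term, \eqref{eq:D2} lets us replace $\QQ$ by the law of its singletons. Convolving that Poisson law with $[\psi_1]$ multiplies it by $\sum_{x''\in\omega}\psi_1(x'')/f(x'')$, which has mean $c_1$. If $c_1>0$, then $c_1\ge1/A$, and Jensen's inequality gives
\[
D(\QQ*[\psi_1]\|c_1\QQ)\le\int\psi_1\log\Big(1+\frac{\psi_1}{c_1f}\Big)dx'\le c_1\ell,\qquad\text{where }\ell=\log(1+A^2/\tau).
\]

For the second term, let $\theta=(s'w,f,0)$ and $Z=Z_\theta$. Let $\Xi$ be the density of $\QQ*[\psi_2]$ with respect to $\QQ$, which exists because $f>0$. With $\omega\sim\QQ$, the term equals $\int\psi_2(x')\,\E\log(\Xi(\omega+x')/c_2)\,dx'$. By \eqref{eq:conv},
\[
\Xi(\omega+x')=\frac{Z(\omega)}{Z(\omega+x')}\Big(\psi_2(x')+\sum_{x''\in\omega}\psi_2(x'')\frac{Z(\omega-x''+x')}{Z(\omega)}\Big).
\]
By \eqref{eq:insert} and the inequality $\phi_{x'}^\theta\ge s'\phi_{x'}$, the logarithm of the first factor has mean at most $H_{s'}(x')+\log(1/s')$. The sum in the second factor equals $(\QQ*\phi_{x'}^\theta*[\psi_2])(\omega)/\QQ(\omega)$, so its mean is at most $(f(x')+s')c_2$. Now use Jensen's inequality, $s'\ge1/4$ and $\log(1+z)\le\sqrt z$:
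\[
\E\log\frac{\Xi(\omega+x')}{c_2}\le H_{s'}(x')+2\sqrt{f(x')}+2\sqrt{\psi_2(x')/c_2}.
\]
By Cauchy--Schwarz and \eqref{eq:sigma}, $\int\psi_2^{3/2}dx'\le\sqrt{c_2\sigma(y)}$. Substituting into \eqref{eq:step1}, and using $\log(1/\tau)\le\ell$, we arrive at
\begin{multline}\label{eq:rec}
H_s(x)\le p(x)\Big(\ell+\log\frac1\alpha\Big)+\int\tilde w(x,y)\Big(c_1(y)\ell+2\sqrt{\sigma(y)}\Big)dy\\
+\iint\tilde w(x,y)\,w_2(x',y)\Big(H_{s'}(x')+2\sqrt{\tau\sigma(x')}\Big)dx'dy .
\end{multline}

\emph{Step 4: iteration.} Apply \eqref{eq:rec} with $(s,s')=(s_k,s_{k+1})$, where $s_k=\frac14+2^{-k-2}$ and $k\ge0$. Then $\alpha=2^{-k-3}$. Denote the corresponding quantities by $p_k$ and $\tilde w_k$, and put
\[
b_0=b,\qquad b_{k+1}(x')=\iint b_k(x)\,\tilde w_k(x,y)\,w_2(x',y)\,dx\,dy,\qquad a_k=\int b_kp_k\,dx .
\]
By \eqref{eq:mass},
\begin{equation}\label{eq:conserve}
\int b_k=a_k+\iint b_k\tilde w_kc_1+\int b_{k+1}.
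\end{equation}
By \eqref{eq:schur} and $b\le1$, we have $\|b_k\|_2\le(4/A)^{k/2}\sqrt B$. In particular $\limsup_k\int b_kH_{s_k}\le0$, so the iteration leaves no remainder.

By \eqref{eq:conserve}, the terms containing $\ell$ contribute at most $B\ell$ in total. By Cauchy--Schwarz and $\sigma\le1$, the two square root terms at step $k$ contribute at most
\[
2(1+\sqrt\tau)\min\{B,(4/A)^{k/2}\sqrt{BW}\}.
\]
The terms containing $\log(1/\alpha)$ contribute at most $\sum_k(k+3)a_k\le3\sum_{j\ge0}\sum_{k\ge j}a_k$. Here $\sum_ka_k\le B$. Also $p_k\le\sqrt{2^{k+3}\sigma}$, which gives $a_k\le\sqrt8\,(8/A)^{k/2}\sqrt{BW}$. So this last contribution is at most $C\Sigma_A(B)$.
\end{proof}

\subsection{Removing the singletons}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $h\ge0$, and put
\[
u=\bar w\one\{\gamma_t>h\},\qquad B=\iint u=\lambda P(\gamma_t>h).
\]
Since $\gamma_t\le\log(1/\bar w)$, we have $u\le w$. We may assume $B>0$. Take $0<\epsilon\le1$, $\tau>0$ and $A\ge32$, and consider
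\[
G(r,\tau')=\Phi(w+ru,\ \tau'\sigma,\ \tau'\sigma),\qquad 0\le r\le\epsilon,\quad0\le\tau'\le\tau .
\]
We apply \eqref{eq:deriv} on the four sides of this rectangle.

\emph{Side $r=0$.} By \eqref{eq:D2}, $J_x^\theta\le H_{1/2}(x)$, where $H_{1/2}$ is computed with $\tau'$ in place of $\tau$. Lemma~\ref{lem:local}, with $b=\sigma$, mass bound $W$ and $A=32$, gives
\[
\int\sigma J_x^\theta\,dx\le CW\big(1+\sqrt{\tau'}+\log_+(1/\tau')\big).
\]
The same bound holds on $\cY$. Integrating in $\tau'$ yields
\[
G(0,\tau)-G(0,0)\ge-C\mathcal E,\qquad\text{where }\mathcal E=\tau W\big(1+\sqrt\tau+\log_+(1/\tau)\big).
\]

\emph{Side $\tau'=\tau$.} Here $\PP_\theta$ is the convolution of $\QQ_{1/2}$, its mirror image $\PP_{(w/2,0,\tau\sigma)}$, and $\PP_{(ru,0,0)}$. Also $\phi^\theta_{x+y}\ge\phi_x*\phi_y$, where $\phi_y$ is the mirror image of $\phi_x$. By \eqref{eq:D2} and \eqref{eq:D3}, $J^\theta_{x+y}\le H_{1/2}(x)+H_{1/2}(y)$. Applying Lemma~\ref{lem:local} to the two marginals of $u$ gives
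\[
G(\epsilon,\tau)-G(0,\tau)\ge-\epsilon\Big(2B\log(1+A^2/\tau)+C(1+\sqrt\tau)\Sigma_A(B)\Big).
\]

\emph{Side $r=\epsilon$.} The measures $\phi_x^\theta$ and $\phi_y^\theta$ have mass at most $2+\tau$. By Jensen's inequality, $J_x^\theta$ and $J_y^\theta$ are at least $-\log(2+\tau)$. Hence
\[
G(\epsilon,\tau)-G(\epsilon,0)\le2\tau W\log(2+\tau)\le C\mathcal E .
\]

\emph{Side $\tau'=0$.} Here $\phi^\theta_{x+y}\le(1+\epsilon)^2(\bar w(x,y)\delta_0+\nu_{xy})$. Moreover, $\PP_\theta$ is a convolution factor of $\PP_{(2\bar w,0,0)}=\PP_t$. So \eqref{eq:D2} gives $J_{x+y}^\theta\ge\gamma_t(x,y)-2\epsilon$, and therefore
\[
G(\epsilon,0)-G(0,0)\le\epsilon\iint u\,(2\epsilon-\gamma_t).
\]

Combining the four sides, we obtain
\begin{equation}\label{eq:master}
\iint u\gamma_t\le2\epsilon B+2B\log(1+A^2/\tau)+C(1+\sqrt\tau)\Sigma_A(B)+C\mathcal E/\epsilon .
\end{equation}
Directly from its definition, $\Sigma_A$ satisfies
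\[
\Sigma_A(B)\le2\sqrt{BW}\qquad\text{and}\qquad\Sigma_A(B)\le B\Big(3+\frac{\log_+(W/B)}{\log(A/8)}\Big).
\]

First take $A=32$ and $\tau=1/\epsilon$ in \eqref{eq:master}. Since $\sqrt{BW/\epsilon}\le\epsilon B+\epsilon^{-2}W$, this gives
\begin{equation}\label{eq:soft}
hB\le\iint u\gamma_t\le C(\epsilon B+\epsilon^{-3}W).
\end{equation}
The case $h=0$ implies \eqref{eq:key1}. For $h\ge h_0$, choosing $\epsilon$ small in terms of $h_0$ gives $B\le C(h_0)W$. This proves \eqref{eq:key2} for $h$ in any bounded range.

For large $h$, \eqref{eq:soft} with $\epsilon=1$ shows that $B\le W$. Given $0<\eta<1$, now take $\epsilon=1$ and $\tau=\eta B/W$, and choose $A$ with $\log(A/8)\ge1/\eta$. Dividing \eqref{eq:master} by $B$ yields
\[
h\le(2+C\eta)\log(W/B)+C_\eta .
\]
If $\eta$ is so small that $2+C\eta\le1/a$, this is \eqref{eq:key2}.
\end{proof}

\subsection{From entropy to probability}
Fix $(x,y)$. For a configuration $\omega$ with $k$ points on each side, let $\operatorname{per}(\omega)$ be the permanent of its matrix of likelihood ratios. When $\operatorname{per}(\omega)>0$, put
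\[
S(\omega)=\sum_{x',y'\in\omega}L(x',y)L(x,y')\frac{\operatorname{per}(\omega-x'-y')}{\operatorname{per}(\omega)}.
\]
Then $\operatorname{per}(\omega+x+y)=(L(x,y)+S(\omega))\operatorname{per}(\omega)$. Let $S_k$ denote $S$ evaluated on $k$ independent $P$-pairs.

Suppose $m=n$ and a true pair has the values $(x,y)$. Its posterior probability is then distributed as $L(x,y)/(L(x,y)+S_{n-1})$. So the left side of \eqref{eq:main} is at most
\begin{equation}\label{eq:target}
n\,\E_P\big[F_K\one\{L<n/K\}\big],\qquad\text{where }F_K(x,y)=\Pr(S_{n-1}<n/K).
\end{equation}

Regard $P$ as a law on two-point configurations. Counting the orderings of the pairs shows that, on the support of $P^{*k}$,
\begin{equation}\label{eq:LR}
\frac{S}{k}=\frac{P^{*(k-1)}*\nu_{xy}}{P^{*k}}.
\end{equation}
It follows that $\Lambda_t=S/t$ equals $(\PP_t*\nu_{xy})/\PP_t$ on the support of $\PP_t$. Expectations involving $\Lambda_t$ are taken under $\PP_t$. Thus
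\[
\E\Lambda_t\le1,\qquad\gamma_t=-\E\log(2L/t+\Lambda_t),\qquad
\Delta_t:=\|\PP_t*\nu_{xy}-\PP_t\|_1=2\,\E(1-\Lambda_t)_+ .
\]
Apply the inequality $(1-z)_+^2/2\le z-1-\log z$ to $z=2L/t+\Lambda_t$. Together with $\Delta_t\le2$, it gives
\begin{equation}\label{eq:pinsker}
\Delta_t\le C\sqrt{\min(1,L/t)+(\gamma_t)_+}\,.
\end{equation}

\begin{lemma}\label{lem:amp}
For every integer $r\ge1$ and every $z>0$,
\[
F_K\le C\big(e^{z/K}\,\E e^{-z\Lambda_{n/r}}\big)^r .
\]
In particular, for each $K>1$ there is $c_K>0$ such that $\Delta_{n/r}\le c_K$ implies $F_K\le Ce^{-c_Kr}$.
\end{lemma}

\begin{proof}
Let $\omega$ come from $k$ pairs, and let $\omega'$ come from a fixed subset of $j\ge1$ of them. By \eqref{eq:LR},
\[
P^{*k}(\omega)\,\E[S(\omega')/j\mid\omega]\le(P^{*(j-1)}*\nu_{xy}*P^{*(k-j)})(\omega)=P^{*k}(\omega)\,S(\omega)/k .
\]
Hence $\E[\sum_iS(\omega_i)\mid\omega]\le S(\omega)$ for disjoint subsamples $\omega_1,\dots,\omega_r$.

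Put $t=n/r$. By Jensen's inequality and independence,
\[
\E e^{-zS_{n-1}/t}\le\prod_{i=1}^r\E e^{-zS_{k_i}/t}\qquad\text{whenever }k_1+\dots+k_r\le n-1 .
\]
Averaging over independent Poisson$(t)$ sizes $k_i$ gives
\[
\Pr(\mathrm{Poisson}(n)\le n-1)\,\E e^{-zS_{n-1}/t}\le(\E e^{-z\Lambda_t})^r .
\]
The first factor is bounded below uniformly in $n$, so Markov's inequality proves the first claim. For the second, take $z=1$ and use $\E e^{-\Lambda_t}\le e^{-1}+\Delta_t/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:post}]
We first show that
\begin{equation}\label{eq:sqrt}
n\,\E_P\sqrt{F_{K_0}}\le C(K_0)V_n .
\end{equation}
By \eqref{eq:pinsker}, we can choose $h=h(K_0)>0$ so that the two conditions $\gamma_t\le h$ and $L\le ht$ imply $\Delta_t\le c_{K_0}$. Let $r_*(x,y)$ be the least $r\ge1$ for which one of them fails at $t=n/r$. It is finite $P$-almost surely.

Lemma~\ref{lem:amp} gives $F_{K_0}\le Ce^{-c(r_*-1)}$. By \eqref{eq:key2} and the monotonicity of $V_t$,
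\[
nP(r_*=r)\le nP(\gamma_{n/r}>h)+nP(L>hn/r)\le CrV_n .
\]
Summing over $r$ proves \eqref{eq:sqrt}. In view of \eqref{eq:target}, this proves the theorem for $K$ in any bounded range.

Now fix $0<\eta<1/4$, and let $K$ be large in terms of $\eta$. Redefine $r_*$ as the least $r$ with $\gamma_{n/r}>(1-2\eta)\log K$, allowing $r_*=\infty$. By \eqref{eq:key2},
\[
nP(r_*=r)\le CrK^{-a(1-2\eta)}V_n .
\]

Consider a pair with $L<n/K$ and an integer $r<r_*$ with $r\le K^\eta$. Put $t=n/r$, $z=K^{1-\eta}$ and $q=\Pr(\Lambda_t>1/z)$. Since $2L/t\le2/z$ and $\E\Lambda_t\le1$,
\[
-(1-2\eta)\log K\le\E\log(2L/t+\Lambda_t)\le-(1-q)(1-\eta)\log K+3 .
\]
Therefore $q\ge\eta/2$, and Lemma~\ref{lem:amp} gives
\[
F_K\le C\big(e^{K^{-\eta}}(1-q/2)\big)^r\le Ce^{-\eta r/8}.
\]

If $r_*\le K^\eta$, use this bound with $r=r_*-1$ (it is trivial when $r=0$). Otherwise use it with $r=\lfloor K^\eta\rfloor$, together with $F_K\le\sqrt{F_KF_{K_0}}$. Then \eqref{eq:target} is at most
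\[
CK^{-a(1-2\eta)}V_n\sum_{r\ge1}re^{-\eta(r-1)/8}+Ce^{-\eta\lfloor K^\eta\rfloor/16}\,n\E_P\sqrt{F_{K_0}}\le CK^{-a(1-2\eta)}V_n .
\]
Since $a<1/2$ and $\eta$ are arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}(a)}
To allow for the discretization in Lemma~\ref{lem:finite}, we assume only that
\begin{equation}\label{eq:weak}
\rho(X;Y)\le1-\frac{\log n}T,\qquad P(L>2n/T^{12})\le\frac2{nT^{12}}.
\end{equation}
All estimates below are uniform under these assumptions, and $T\ge\log n$. Put $r=\lceil T^2\rceil$, $t=n/r$ and $\Delta=\Delta_t$. Then $V_t/t\le\E_P\min(1,L/t)=O(T^{-10})$. Taking $\epsilon=T^{-5/2}$ in \eqref{eq:key1} and applying \eqref{eq:pinsker} gives
\[
\E_P\Delta=O(T^{-5/4}).
\]
We upgrade this average bound to one that holds outside a set of probability $o(1/n)$.

Let $Z_0,Z_1,\dots$ be the Markov chain that alternates between $\cX$ and $\cY$ according to the conditional laws of $P$. Fix an odd integer $k\in[T+1,T+3]$. Call a point $z$ \emph{regular} if the chain started at $z$ has probability at most $T^{-6}$ of traversing a pair with $L>2n/T^{12}$ in its first $k$ steps. By Markov's inequality, the irregular points have mass at most $2k/(nT^6)=o(1/n)$ under each marginal.

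From a regular point, the law of $Z_1$ has density at most $n$ with respect to its marginal, apart from mass $T^{-6}$. Each further step contracts mean-zero functions in $L^2$ by $\rho(X;Y)$, and $\rho(X;Y)^{k-1}\le1/n$. So the law of $Z_k$ is within $o(1)$ of its marginal in total variation.

The identity $\nu_{xy}*\nu_{x'y'}=\nu_{xy'}*\nu_{x'y}$ and the triangle inequality give
\[
\Delta(x,y')\le\Delta(x,y)+\Delta(x',y)+\Delta(x',y').
\]
Applying this along the chain started from $P_X$, we find
\[
\E_0\Delta\le\E\Delta(Z_0,Z_k)+o(1)\le k\,\E_P\Delta+o(1)=o(1).
\]

Next put $e(z)=3\,\E_P[\min(1,L/t)\mid z]^{1/2}$. We claim that
\begin{equation}\label{eq:walk}
\Delta(x,y)\le e(x)+e(y)+\E\Delta(X',Y'),\qquad\{X',Y'\}\sim\nu_{xy}.
\end{equation}
Indeed, $\PP_t*\nu_{xy}$ is within $\E\Delta(X',Y')$ of $\PP_t*\E[\delta_{X'+Y'}*\nu_{X'Y'}]$. The last factor is the law of two independent pairs, namely $(Z_1,Z_2)$ for a chain started at $x$ and for a chain started at $y$.

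By the Mecke formula, adding the first of these pairs multiplies $\PP_t$ by $t^{-1}\sum_{y''\in\omega}L(x,y'')$. This density has mean one. Its terms with $L\le t$ have variance $\E_P[(L/t)\one\{L\le t\}\mid x]$, and the remaining terms have mean $P(L>t\mid x)$. So the density is within $e(x)$ of one in $L^1$. The second pair is handled in the same way, which proves \eqref{eq:walk}.

From a regular point, $\E e(Z_j)\le3(2r/T^{12}+T^{-6})^{1/2}=O(T^{-3})$ for every $j<k$. Iterating \eqref{eq:walk} $k$ times gives, uniformly over regular $x$ and $y$,
\[
\Delta(x,y)\le O(kT^{-3})+\E_0\Delta+o(1)=o(1).
\]
By Lemma~\ref{lem:amp}, $F_K(x,y)\le Ce^{-c_KT^2}=o(1/n)$ for such pairs. Hence \eqref{eq:target} tends to zero.

Finally, for fixed $s>0$, the case $K=2$ gives
\[
s\,\Pr\big(\max_{i,j}p_{ij}>s\big)\le\E\,\#\{j:p_{\pi(j)j}>s\}\le o(1)+nP(L>sn/2)=o(1).
\]
This last step is valid on general spaces.\qed

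\subsection{Proof of the upper bounds in Theorem~\ref{thm:match}}\label{sec:upper}
We return to general spaces and put $V=(m/n)V_n$. The function $h=L/(L+n)$ is feasible in \eqref{eq:U}, so $V\le U$.

Given only $(\mathbf X,Y_j)$, the posterior of $\pi(j)$ is $q_{ij}=L_{ij}/\sum_lL_{lj}$. Conditionally on the true pair, each other term in the denominator has mean at most one. By Jensen's inequality,
\begin{equation}\label{eq:N}
N=m\,\E\max_iq_{ij}\ge m\,\E\sum_iq_{ij}^2=m\,\E q_{\pi(j)j}\ge V .
\end{equation}
A change of measure also gives
\begin{equation}\label{eq:N2}
N\ge\frac mn\,\E\max_{i\le n}L(X_i,Y'),
\end{equation}
where $Y'\sim P_Y$ is independent of $\mathbf X$.

We claim that there are $\sigma$-fields $\mathcal G_j$ containing the data such that $\tilde p_{ij}=\Pr(\pi(j)=i\mid\mathcal G_j)$ satisfies
\begin{equation}\label{eq:genie}
\E\,\#\{j:\tilde p_{\pi(j)j}>KL_{\pi(j)j}/n\}\le CV
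\end{equation}
with $K=8$. There are two cases.
\begin{itemize}
\item If $m\ge n/2$, reveal the range of $\pi$ and apply Theorem~\ref{thm:post} to the $m$ pairs.
\item If $m<n/2$, let $\mathcal G_j$ reveal $\pi(l)$ for all $l\ne j$. The event counted in \eqref{eq:genie} then requires the sum of $L_{ij}$ over the $n-m$ unmatched indices to be less than $n/8$. Condition on $Y_j$, and put $v=\E_P[\min(1,L/n)\mid Y_j]$. The variables $L_{ij}\one\{L_{ij}\le n\}$ are independent, with mean at least $1-v$ and second moment at most $nv$. If $v\le1/2$, Chebyshev's inequality bounds the probability by $64v$, and for $v>1/2$ this bound is trivial. Finally, $m\E v\le2V$.
\end{itemize}
When $m=n$, Theorem~\ref{thm:post} also gives \eqref{eq:genie} with $K=1+\epsilon$, with a constant depending on $\epsilon$.

Now take any estimator, which we may assume is deterministic. Discard the correct matches counted in \eqref{eq:genie}, and condition on $\mathcal G_j$ for the others. This gives
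\begin{align}
\E\,\#\{j:\hat\pi(j)=\pi(j)\}&\le CV+\E\sum_j\min\big(1,KL_{\hat\pi(j)j}/n\big)\notag\\
&\le(C+2K)V+\frac Kn\,\E\sum_{j:\hat\pi(j)\ne\pi(j)}L_{\hat\pi(j)j}.\label{eq:false}
\end{align}
By \eqref{eq:N2}, the last term is at most $KN$. Together with \eqref{eq:N}, this proves both upper bounds on $\overline M$.

Suppose next that $\hat\pi$ is injective. Let $\xi(E)$ be the expected number of incorrectly matched pairs whose values lie in $E\subset\cX\times\cY$. A pair that is not linked has law $P_0$, so $\xi=mn\,hP_0$ for some $0\le h\le1$. Each record is used at most once, so the marginals of $\xi$ are at most $nP_X$ and $mP_Y$. Thus $h$ is feasible in \eqref{eq:U}. The last term of \eqref{eq:false} equals $Km\,\E_0[Lh]\le KU$, and hence $M\le CU$.

Finally, for $m=n$, Theorem~\ref{thm:post} with $K=2$ gives
\[
\E\sum_{i,j}p_{ij}^2=\E\sum_jp_{\pi(j)j}\le CV_n+n\,\E_P\min(1,2L/n)\le CV_n .
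\]
This completes the proof of the upper bounds.\qed

\section{Proof of positive results}\label{sec:pos}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:match}]
Let $h$ be feasible in \eqref{eq:U}. Propose each pair $(i,j)$ independently with probability $h(X_i,Y_j)/4$. Keep the proposals that share no record with another proposal, and extend them to an injection. Given the values of a true pair, the expected number of competing proposals is at most $\frac{n-1}{4n}+\frac{m-1}{4m}\le\frac12$. The true pair is therefore kept with probability at least $h/8$, and so $M\ge U/8$.

The bound $N\le\overline M$ holds by definition. By conditional Jensen, $\E\sum p_{ij}^2\ge\E\sum q_{ij}^2$. For $m=n$ the right side is at least $V_n$ by \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)]
Output a uniformly chosen pair among those with $L_{ij}>\kappa_nn$. The number of true pairs above this threshold is binomial, with mean $\mu_n=nP(L>\kappa_nn)\to\infty$. The expected number of other pairs above it is at most $n^2P_0(L>\kappa_nn)\le\mu_n/\kappa_n$. So the output is a true pair with probability $1-o(1)$.
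\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Up to a universal factor, the number of recoverable links in a broken sample can be read off from the law of a single pair. For privacy, this means that testing records one at a time estimates the expected number of re-identifications by the best joint attack to within a constant factor, provided that the records are i.i.d.\ and their law is known. Several questions remain.
\begin{itemize}
\item \emph{Constants.} The constants in the proofs are large. We do not know the supremum of $\overline M/N$, or whether Theorem~\ref{thm:post} holds at $a=1/2$.
\item \emph{Identification.} Theorem~\ref{thm:one} leaves a gap that is polynomial in $T$. A criterion valid for all values of the maximal correlation is open.
\item \emph{Fixed populations.} The proof splits Poisson samples into independent parts, and so it uses the randomness of the $X_i$. It does not cover a fixed list of user distributions, as in \cite{Carey,HNW}.
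\item \emph{Unknown distributions.} Our upper bounds also apply when $P$ is unknown, but the rules that attain them use $P$. See \cite{GWX} for detection with an unknown linear dependence.
\end{itemize}

\appendix
\section{Auxiliary lemmas}

We use the Mecke formula \cite[Theorem 4.1]{LP}. For a Poisson process $\Pi$ with intensity $\eta$, and for nonnegative or integrable $F$,
\begin{equation}\label{eq:mecke}
\E\sum_{e\in\Pi}F(e,\Pi)=\int\E F(e,\Pi+e)\,\eta(de).
\end{equation}

\begin{lemma}\label{lem:finite}
It suffices to prove Theorem~\ref{thm:post} for finite spaces. The same holds for the first assertion of Theorem~\ref{thm:one}(a), if it is proved uniformly under \eqref{eq:weak}.
\end{lemma}
\begin{proof}
Fix $n$. Take increasing finite partitions that generate the $\sigma$-fields of $\cX$ and $\cY$, and discard null cells. Let $L^{(k)}$, $p^{(k)}_{ij}$ and $V_n^{(k)}$ refer to the $k$-th discretized model. By martingale convergence, $L^{(k)}\to L$ holds $P$-almost surely, including on $\{L=\infty\}$, and $p^{(k)}_{ij}\to p_{ij}$ almost surely. Hence $V_n^{(k)}\to V_n$.

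The event in \eqref{eq:main} is defined by a strict inequality. So Fatou's lemma bounds the left side of \eqref{eq:main} by the lower limit of its discretized versions. Discretization does not increase the maximal correlation. Therefore the hypothesis of Theorem~\ref{thm:one}(a) implies \eqref{eq:weak} for all large $k$.
\end{proof}

\begin{lemma}\label{lem:deriv}
Let $\theta_s=\theta_0+s\dot\theta$ for $0\le s\le1$, with $\theta_0,\dot\theta\ge0$. Then $\Phi(\theta_s)$ is continuous on $[0,1]$, and \eqref{eq:deriv} holds for $s>0$.
\end{lemma}
\begin{proof}
Write $Z_s=Z_{\theta_s}$. Its support is the same for all $s>0$. On that support $|\log Z_s(\omega)|=O(|\omega|^2)$, locally uniformly in $s>0$. Since $|\omega|$ has all exponential moments, we may differentiate term by term.

View $\dot\theta$ as a measure on configurations with one or two points. Then $\frac d{ds}\PP_{\theta_s}=\PP_{\theta_s}*(\dot\theta-|\dot\theta|\delta_0)$, which has total mass zero. Hence
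\[
\dot\Phi=\int\E\log\frac{Z_s(\omega+e)}{Z_s(\omega)}\,\dot\theta(de).
\]
By \eqref{eq:insert}, this is \eqref{eq:deriv}. Continuity follows from dominated convergence, because $\fm$ is finite and $|Z_s\log Z_s|\le1+Z_1\log_+Z_1$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $\Pi$ be a Poisson process on a finite set, and let $\xi=\sum_{e\in\Pi}k(e)$ with $k\ge0$. Suppose that $\xi$ has mean $\mu\le1$ and variance $v$. If $\zeta>0$ and $\zeta\ge1-\mu+v$, then $\E[1/(\xi+\zeta)]\le1$.
\end{lemma}
\begin{proof}
Let $\eta$ be the intensity, and put $R=\xi+1-\mu+\epsilon$ with $\epsilon>0$. By \eqref{eq:mecke},
\[
1\ge\E\frac{\xi+1-\mu}R=(1-\mu)\,\E\frac1R+\int k(e)\,\E\frac1{R+k(e)}\,\eta(de)\ge\E\frac1{R+v}.
\]
The last step is Jensen's inequality, since $1-\mu+\int k\,d\eta=1$ and $\int k^2d\eta=v$. Now use $R+v\le\xi+\zeta+\epsilon$, and let $\epsilon\to0$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}

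\emph{Fixed $d$.} In this part the constants may depend on $d$. By Theorem~\ref{thm:match}, it suffices to estimate $U$. Let $\varphi$ be the standard normal density. The explicit Gaussian kernel satisfies
\[
L(x,y)\le\frac{L(x,x)+L(y,y)}2,\qquad L(x,x)\varphi(x)\le Cs^{-d}e^{-s^2|x|^2/8}.
\]
Put $R^2=4\log(ns^d)$. For feasible $h$, the marginal constraints give
\[
n\E_Ph\le2n\Pr(|X|>R)+\int_{|x|\le R}L(x,x)\varphi(x)\,dx\le Cs^{-d}\big(1+\min(R,1/s)^d\big).
\]
This is the upper bound.

For the lower bound put $R'=\min(R/2,1/s)$ and
\[
h(x,y)=\frac{c\,\one\{|x|\le R',\ |x-y|\le s\}}{ns^d\varphi(x)}.
\]
On the support of $h$ we have $\varphi(y)\asymp\varphi(x)$, and $ns^d\varphi(x)$ is bounded below. So $h$ is feasible for small $c$. For $|x|\le R'$ we have $|x-\rho x|\le s$, and hence $\Pr(|Y-x|\le s\mid X=x)\ge c$. Therefore $n\E_Ph\ge c(R'/s)^d$.

\emph{Growing $d$.} Here $\rho\to0$. Under $P$,
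\[
\log L=-\frac d2\log(1-\rho^2)+\frac\rho2\big(|G|^2-|G'|^2\big),
\]
where $G,G'$ are independent standard normal vectors. So for every fixed real $u$,
\begin{equation}\label{eq:mgf}
\E_0L^{1+u}=\E_PL^u=(1-\rho^2)^{-du/2}(1-u^2\rho^2)^{-d/2}=n^{\beta u(1+u)+o(1)}.
\end{equation}
Since $P\ll P_0$, equality holds in \eqref{eq:N2}. With $r=1/\sqrt\beta$, this gives
\[
N\le(n\E_0L^r)^{1/r}=n^{2\sqrt\beta-\beta+o(1)}.
\]

In the other direction, $h=\one\{\langle x,y\rangle\ge\sqrt{2\log n}\,\max(|x|,|y|)\}$ is feasible in \eqref{eq:U}. Under $P$ we have $\langle X,Y\rangle/|X|=\rho|X|+\sqrt{1-\rho^2}\,g$, with $g$ standard normal. Since $d/\log n\to\infty$, both $|X|$ and $|Y|$ equal $(1+o(1))\sqrt d$ outside an event of probability $n^{-\omega(1)}$. Hence
\[
U\ge n^{1-(1-\sqrt\beta)^2+o(1)}=n^{2\sqrt\beta-\beta+o(1)}.
\]
By Theorem~\ref{thm:match}, the quantities $M$, $\overline M$ and $N$ all have this exponent.

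Next, $V_n\le n^{1-u}\E_PL^u$ for $0\le u\le1$. Take $u=\min(1,(1-\beta)/(2\beta))$. The resulting exponent is $2\beta$ for $\beta\le1/3$, and $1-(1-\beta)^2/(4\beta)$ otherwise. Both are smaller than $2\sqrt\beta-\beta$. So $V_n=o(N)$, and $\overline M=(1+o(1))N$.

Finally, \eqref{eq:mgf} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} give
\[
P(L>n^z)=n^{-(z-\beta)^2/(4\beta)+o(1)}\qquad\text{for }z>\beta .
\]
For $0<\beta<1$, the inequality $(1-\beta)^2>4\beta$ is equivalent to $\beta<3-2\sqrt2$. In that case take $z$ slightly below $1$. Since $\rho(X;Y)=\rho\to0$, we have $T\sim\log n$, and Theorem~\ref{thm:one}(a) applies. If $\beta>3-2\sqrt2$, take $z$ slightly above $1$ and apply Theorem~\ref{thm:one}(b).\qed

\end{document}
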